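# The Friedrich–Werner theorem by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich and Werner showed that the renormalised probabilities that SLE$_{8/3}$ hits $n$ small boundary slits satisfy Ward identities and generate a highest-weight representation of the Witt algebra, degenerate at level two. We give a short proof. The hitting probability is exactly the integral of a continuous density over a box, and the Ward identity is the chain rule for that density. The representation comes from a single commutator.

## 1. The theorem

Let $A$ be a bounded hull of the upper half-plane $\mathbb H$ with $0\notin A$. Let $\Phi_A:\mathbb H\setminus A\to\mathbb H$ be the conformal map with $\Phi_A(0)=0$ and $\Phi_A(z)\sim z$ at infinity. A random closed set $\gamma$ has the *restriction property with exponent* $\alpha>0$ if, for all such $A$,
$$\mathbf P[\gamma\cap A=\emptyset]=\Phi_A'(0)^\alpha. \tag{R}$$
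Lawler, Schramm and Werner [LSW] showed that conformal restriction always takes this form and that SLE$_{8/3}$ satisfies it. As in [FW1], (R) is our hypothesis, and the values $8/3$ and $5/8$ will be deduced.

For distinct nonzero reals $x_1,\dots,x_n$, put $B_0=1$ and
$$B_n(x_1,\dots,x_n)=\lim_{\varepsilon_1,\dots,\varepsilon_n\to0}\frac{\mathbf P\big[\gamma\text{ meets }[x_j,x_j+i\varepsilon_j\sqrt2]\text{ for every }j\big]}{(\varepsilon_1\cdots\varepsilon_n)^s}. \tag{1}$$

Consider sequences $w=(w_0,w_1,\dots)$ in which $w_n$ is a rational function of $n$ variables. For $N\in\mathbb Z$, the operators
$$\mathcal L_N=-\sum_j\big(x_j^{N+1}\partial_{x_j}+2(N+1)x_j^N\big)$$
act componentwise and satisfy the Witt relations $[\mathcal L_M,\mathcal L_N]=(M-N)\mathcal L_{M+N}$. Define operators $l_N$ by the Laurent expansion at $x=0$:
$$w_{n+1}(x,x_1,\dots,x_n)=\sum_{N\in\mathbb Z}x^{-N-2}\,(l_Nw)_n(x_1,\dots,x_n). \tag{2}$$

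**Theorem** (Friedrich–Werner). *Assume (R), and take $s=2$.*

**(a)** *The limits (1) exist and are rational functions. For all $n\ge0$ they satisfy the Ward identity*
$$B_{n+1}(x,x_1,\dots,x_n)=\Big[\frac{\alpha}{x^2}-\sum_{j=1}^n\Big\{\Big(\frac1{x_j-x}+\frac1x\Big)\partial_{x_j}-\frac2{(x_j-x)^2}\Big\}\Big]B_n(x_1,\dots,x_n). \tag{3}$$

**(b)** *The vector $B=(B_0,B_1,\dots)$ satisfies $l_0B=\alpha B$ and $l_NB=0$ for $N>0$. For negative $N_1,\dots,N_k$,*
$$l_{N_1}\cdots l_{N_k}B=\mathcal L_{N_1}\cdots\mathcal L_{N_k}B.$$
*Let $V$ be the span of these vectors, with $k\ge0$ and $N_1\le\dots\le N_k<0$. Then $V$ is stable under every $l_N$, and $[l_M,l_N]=(M-N)l_{M+N}$ on $V$ for all $M,N\in\mathbb Z$.*

**(c)** *If $\gamma$ is also a chordal SLE$_\kappa$, then the evolution equation holds:*
$$\Big[\frac\kappa2\Big(\sum_j\partial_{x_j}\Big)^2+\sum_j\Big(\frac2{x_j}\partial_{x_j}-\frac{2s}{x_j^2}\Big)\Big]B_n=0. \tag{4}$$
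*The representation is degenerate at level two, $(\frac\kappa2l_{-1}^2-2l_{-2})B=0$. Moreover $\kappa=8/3$ and $\alpha=5/8$.*

This is the main result of [FW1]: its Propositions 1 and 2 and their consequence. That note also records (4) without the restriction property, for $\kappa<8$ and $s=8/\kappa-1$, taking the existence and differentiability of (1) for granted. The Appendix proves this side statement under the same proviso. The Theorem does not depend on the Appendix.

## 2. Earlier proofs, and what is new

The proofs in [FW1] are sketches. The simplest detailed proof I know is in the sequel [FW2], which has four stages.

1. Existence of (1) is justified indirectly. It uses Brownian excursions for $\alpha=1$, reflected Brownian motions for $\alpha<1$, and unions of independent samples for the other exponents.
2. The Ward identity comes from a separate two-scale expansion, in which $n$ slits shrink and one then expands in the size of another. Conformal images of slits are replaced by straight slits to first order.
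3. Part (b) uses an induction, explicit sums over subsets of the indices, and cases according to the signs of $M$ and $N$.
4. Part (c) uses a martingale, again after replacing curved slits by straight ones.

Kang and Makarov [KM] use an induction of the kind in stage 2 to identify the $B_n$ with free-field stress-tensor correlations. Doyon, Riva and Cardy [DRC] treat interior points under smoothness assumptions. Dubédat [D2] constructs Virasoro representations in a much more general geometric setting.

The present proof makes two simplifications.

- **One exact formula replaces stages 1 and 2.** Formula (7) gives existence and the Ward identity together, with no auxiliary process and no error terms. It holds for curved slits too, so it also justifies the limit taken in stage 4.
- **One intertwining identity replaces stage 3.** It gives all the assertions of (b) at once, with no subset sums and no cases.

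The tools are Loewner's equation, Carathéodory's kernel theorem, Itô's formula and the Poincaré–Birkhoff–Witt theorem.

Giving each slit its own time is a standard device from the theory of commuting SLEs [D1, Z]. The monomial computation behind (10) appears in [FW2], as does a comparison with formal calculations in the Witt algebra. The martingale and the last two commutators in Section 5 are also Friedrich and Werner's.

## 3. Proof of (a): the Ward identity is the chain rule

Choose $r>0$ so that $0,x_1,\dots,x_n$ are at mutual distances at least $4r$. Let $D$ be the union of the open discs $D(x_j,r)$. Let $\mathcal F$ be the set of holomorphic functions $f$ on $D$ that are real on $D\cap\mathbb R$ and satisfy
$$|f(z)-z|\le r,\qquad |f'(z)-1|\le\tfrac12 .$$
These maps are injective, omit $0$, and send $D\cap\mathbb H$ into $\mathbb H$. The family $\mathcal F$ is compact for locally uniform convergence. Part (a) needs only $f=\mathrm{id}$; the other maps are for (c).

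For $t\in[0,r^2/20]^n$, let $S_j=[x_j,x_j+i\sqrt{2t_j}]$, taken to be empty if $t_j=0$. The map $\sigma_j(z)=x_j+\sqrt{(z-x_j)^2+2t_j}$ sends $\mathbb H\setminus S_j$ onto $\mathbb H$. Define
$$\Phi=\Phi_{f(S_1)\cup\dots\cup f(S_n)},\qquad \psi_j=\Phi\circ f\circ\sigma_j^{-1}.$$
By Schwarz reflection, $\psi_j$ is conformal on a neighbourhood of the disc $|w-x_j|\le r/2$. Put
$$F=\Phi'(0)^\alpha,\qquad X_j=\psi_j(x_j),\qquad a_j=\psi_j'(x_j)^2.$$
The $X_j$ are the images of the tips of the slits, so they are distinct and nonzero.

By the kernel theorem and reflection, $\Phi$ depends continuously on $(f,t)$ away from the slits and their mirror images. The map $\sigma_j^{-1}$ keeps the circle $|w-x_j|=r/2$ away from $S_j$ and its mirror image. By Cauchy's formula on this circle, $X_j$ and $a_j$ are continuous in $(f,t)$, as is $F$. At $t=0$ we have $F=1$, $X_j=f(x_j)$ and $a_j=f'(x_j)^2$.

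Loewner's equation for the growth of the $k$th slit, with the others fixed, is
$$\partial_{t_k}\Phi(z)=a_k\Big(\frac1{\Phi(z)-X_k}+\frac1{X_k}\Big). \tag{5}$$
This is the textbook equation for the conformal image of a Loewner chain ([L, §4.6], [LSW, §5]), applied to $f$ followed by the map removing the other slits. The factor $a_k$ is the rate of growth of half-plane capacity, and the term $1/X_k$ keeps $\Phi(0)=0$.

For $j\ne k$, the map $f\circ\sigma_j^{-1}$ does not depend on $t_k$. So (5) also holds with $\psi_j$ in place of $\Phi$, first on the circle and then inside it by Cauchy's formula, since $\psi_j$ omits $X_k$. Differentiate (5) at $z=0$, and take the value and the derivative at $x_j$ of the equation for $\psi_j$. For $j\ne k$ this gives
$$\partial_{t_k}F=-\frac{\alpha a_k}{X_k^2}F,\qquad
\partial_{t_k}X_j=a_k\Big(\frac1{X_j-X_k}+\frac1{X_k}\Big),\qquad
\partial_{t_k}a_j=-\frac{2a_ka_j}{(X_j-X_k)^2}. \tag{6}$$

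These are the three terms of the Ward identity. To use this, *define* rational functions $R_m$ by $R_0=1$ and the recursion (3), and set
$$G_m=F\,a_1\cdots a_m\,R_m(X_m,\dots,X_1),\qquad 0\le m\le n.$$
Then $G_0=F$, and (6) and the chain rule give
$$-\partial_{t_{m+1}}G_m=G_{m+1}.$$
Each time variable is used once, so $X_j$ and $a_j$ are never differentiated in $t_j$.

Let $p(f,t)$ be the probability that $\gamma$ meets every $f(S_j)$. Write $t_J$ for $t$ with its coordinates outside $J$ set to zero. By (R), inclusion–exclusion, and $n$ applications of the fundamental theorem of calculus,
$$\boxed{\;p(f,t)=\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}F(f,t_J)=\int_{[0,t_1]\times\dots\times[0,t_n]}G_n(f,t')\,dt'.\;} \tag{7}$$
The function $G_n$ is continuous on a compact set. Hence, as $t\to0$ in any manner,
$$\frac{p(f,t)}{t_1\cdots t_n}\longrightarrow\prod_jf'(x_j)^2\;R_n\big(f(x_n),\dots,f(x_1)\big)\qquad\text{uniformly in }f\in\mathcal F. \tag{8}$$

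Take $f=\mathrm{id}$ and $t_j=\varepsilon_j^2$. The limit (1) exists and equals $R_n(x_n,\dots,x_1)$. It is symmetric by its definition, so $B_n=R_n$. ∎

## 4. Proof of (b): one commutator

Expanding (3) in geometric series at $x=0$ gives
$$l_NB=0\quad(N>0),\qquad l_0B=\alpha B,\qquad l_NB=\mathcal L_NB\quad(N<0). \tag{9}$$

Now apply $\mathcal L_M$ to (2). Its part in $x_1,\dots,x_n$ acts on the coefficients. Its part in $x$ sends $x^{-(N+M)-2}$ to $(N-M)x^{-N-2}$. So on *every* sequence, and for all $M,N\in\mathbb Z$,
$$l_N\mathcal L_M=\mathcal L_Ml_N+(N-M)\,l_{N+M}. \tag{10}$$

Let $L_N$ be the generators of the abstract Witt algebra, and let $\mathcal M$ be its Verma module of weight $\alpha$. It is generated by a vector $\omega$ with $L_0\omega=\alpha\omega$ and $L_N\omega=0$ for $N>0$. By Poincaré–Birkhoff–Witt, $\mathcal M$ is freely generated by $\omega$ over the enveloping algebra of $\operatorname{span}\{L_M:M<0\}$. It has the basis $L_{N_1}\cdots L_{N_k}\omega$ with $N_1\le\dots\le N_k<0$. Since the $\mathcal L_M$ satisfy the Witt relations, there is therefore a linear map $\pi$ from $\mathcal M$ to sequences with
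$$\pi\omega=B,\qquad \pi L_M=\mathcal L_M\pi\quad(M<0).$$

We claim that
$$l_N\pi=\pi L_N\qquad\text{for all }N\in\mathbb Z. \tag{11}$$
On $\omega$, this is (9). Suppose it holds on a vector $v$, for all $N$, and let $M<0$. By (10),
$$l_N\pi L_Mv=\mathcal L_Ml_N\pi v+(N-M)l_{N+M}\pi v=\pi\big(L_ML_N+(N-M)L_{N+M}\big)v=\pi L_NL_Mv.$$
So it holds on $L_Mv$, and (11) follows by induction.

For negative indices we now have
$$l_{N_1}\cdots l_{N_k}B=\pi L_{N_1}\cdots L_{N_k}\omega=\mathcal L_{N_1}\cdots\mathcal L_{N_k}B.$$
Thus $V=\pi\mathcal M$. By (11), $V$ is stable under every $l_N$ and inherits the Witt relations from $\mathcal M$. ∎

## 5. Proof of (c): the Markov property

Let $g_u$ be the Loewner maps of SLE$_\kappa$, with driving function $W_u=\sqrt\kappa\,\beta_u$, and put $f_u=g_u-W_u$. Then
$$df_u=\frac2{f_u}\,du-dW_u,\qquad df_u'=-\frac{2f_u'}{f_u^2}\,du.$$
Let $\tau=\delta\wedge\inf\{u:|W_u|=\delta\}$. For small $\delta$ and $u\le\tau$, these equations give $|f_u(z)-z|\le\delta+\delta/r$ and $|\log f_u'(z)|\le\delta/(2r^2)$ on $D$. In particular, the hull at time $\tau$ avoids $D$, and $f_\tau\in\mathcal F$.

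The Markov property of SLE says that $p(\mathrm{id},t)=\mathbf E\,p(f_\tau,t)$. Divide by $t_1\cdots t_n$ and use the uniform convergence (8). With $s=2$, we get
$$B_n(x_1,\dots,x_n)=\mathbf E\Big[\prod_jf_\tau'(x_j)^s\;B_n\big(f_\tau(x_1),\dots,f_\tau(x_n)\big)\Big]. \tag{12}$$
Let $Q$ be the left side of (4). By Itô's formula, in which all integrands are bounded up to time $\tau$, (12) becomes
$$\mathbf E\int_0^\tau\prod_jf_u'(x_j)^s\;Q\big(f_u(x_1),\dots,f_u(x_n)\big)\,du=0.$$
If $Q(x_1,\dots,x_n)\neq0$, the integrand has a fixed strict sign once $\delta$ is small. Since $\tau>0$, this is impossible. This proves (4).

For $s=2$, the operator in (4) is $\frac\kappa2\mathcal L_{-1}^2-2\mathcal L_{-2}$. By (b), $(\frac\kappa2l_{-1}^2-2l_{-2})B=0$. Applying $l_2$ and $l_1$ to this identity gives
$$(3\kappa-8)\,\alpha B=0,\qquad \big(\kappa(2\alpha+1)-6\big)\,l_{-1}B=0.$$
Both vectors are nonzero, since $B_0=1$ and $(l_{-1}B)_1=2\alpha/x_1^3$. Hence $\kappa=8/3$ and $\alpha=5/8$. This completes the proof of the Theorem. ∎

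## Appendix. The evolution equation without restriction

**Proposition.** *Let $\gamma$ be SLE$_\kappa$ with $0<\kappa<8$, and let $s=8/\kappa-1$. If the limit (1) exists and is $C^2$, then it satisfies (4).*

Like [FW1], we do not prove existence or smoothness of (1) when $\kappa\ne8/3$. What must be supplied is the passage from straight to curved slits, which [FW1] does not discuss.

We use the following consequence of [RZ, Theorem 1.1]. If $0,z_1,\dots,z_k\in\overline{\mathbb H}$ are at mutual distances at least $\ell>\rho$, then
$$\mathbf P[\operatorname{dist}(\gamma,z_j)\le\rho\text{ for all }j]\le C_{k,\kappa}\,(\rho/\ell)^{k(1-\kappa/8)}. \tag{13}$$
If the points are real, the exponent can be replaced by $ks$.

*Proof.* Let $h=\varepsilon\sqrt2$. For $f\in\mathcal F$ and $y\in Y=\prod_j[x_j-r/2,x_j+r/2]$, put
$$q_\varepsilon(f,y)=\varepsilon^{-ns}\,\mathbf P\big[\gamma\text{ meets every }f([y_j,y_j+ih])\big].$$
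By the real case of (13), $q_\varepsilon$ is uniformly bounded. It suffices to show that, for each $f$,
$$q_\varepsilon(f,y)\to\prod_jf'(y_j)^s\,B_n\big(f(y_1),\dots,f(y_n)\big)\qquad\text{weakly in }y\in Y. \tag{14}$$
Indeed, the Markov property gives $q_\varepsilon(\mathrm{id},y)=\mathbf E\,q_\varepsilon(f_\tau,y)$. Dominated convergence then gives (12) almost everywhere on $Y$, hence everywhere by continuity. Equation (4) follows as in Section 5.

*Step 1: $\gamma$ has no nearly vertical pieces.* Call $\gamma$ *good* if each of its subarcs of diameter $h^{5/4}$ in $\bigcup_jD(x_j,2r)$ has horizontal width at least $h^{3/2}$. Fix $k$. For small $h$, an offending arc passes within $2h^{3/2}$ of each of the points $z+imh^{5/4}/(2k)$, $1\le m\le k$, for one of $O(h^{-3})$ points $z\in\overline{\mathbb H}$ of the grid $h^{3/2}\mathbb Z^2$. By (13),
$$\mathbf P[\gamma\text{ is not good}]=O\big(h^{k(1-\kappa/8)/4-3}\big),$$
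which is $o(\varepsilon^{ns})$ if $k$ is large.

*Step 2: comparison of projections.* Put
$$E(c)=\{\xi\in\mathbb R:\gamma\text{ meets }[\xi,\xi+ich]\},\qquad \widetilde E=\{f(\xi):\gamma\text{ meets }f([\xi,\xi+ih])\}.$$
Take a closed box $I=\prod_jI_j\subset Y$ and constants with $0<b_j<f'<c_j$ on $I_j$. Let $I_j^-$ and $I_j^+$ be slightly smaller and slightly larger concentric intervals. We claim that, uniformly over good $\gamma$,
$$\begin{aligned}|E(b_j)\cap f(I_j^-)|&\le(1+o(1))\,|\widetilde E\cap f(I_j)|,\\ |\widetilde E\cap f(I_j)|&\le(1+o(1))\,|E(c_j)\cap f(I_j^+)|.\end{aligned} \tag{15}$$

Since $f(\xi+i\eta)=f(\xi)+i\eta f'(\xi)+O(\eta^2)$, the two projections $z\mapsto\operatorname{Re}z$ and $z\mapsto f(\operatorname{Re}f^{-1}(z))$ differ by $O(h^2)$ at heights $O(h)$. In either line of (15), a point of the left-hand set is one projection of some $z\in\gamma$. Follow $\gamma$ from $z$ until the arc has diameter $h^{5/4}$. The other projection of this arc is an interval of length at least $h^{3/2}/2$, within $O(h^2)$ of the given point. It lies in the right-hand set, because $h^{5/4}=o(h)$ and the bounds on $f'$ are strict. Enlarging a union of such intervals by $O(h^2)$ multiplies its measure by at most $1+O(h^{1/2})$. This proves (15).

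*Step 3: the limit.* Multiply (15) over $j$, take expectations, and divide by $\varepsilon^{ns}$. Curves that are not good contribute $o(1)$. Apply Fubini's theorem, (1) and dominated convergence to the terms containing $E(b_j)$ or $E(c_j)$, and then let $I_j^\pm\to I_j$. Every limit point of $\int_Iq_\varepsilon(f,y)\prod_jf'(y_j)\,dy$ is thus between
$$\prod_jb_j^s\int_{\prod_jf(I_j)}B_n\qquad\text{and}\qquad\prod_jc_j^s\int_{\prod_jf(I_j)}B_n.$$
Subdividing $I$ lets us take $c_j/b_j$ arbitrarily close to $1$ on each piece. The integral therefore converges to $\int_I\prod_jf'(y_j)^{s+1}B_n(f(y_1),\dots,f(y_n))\,dy$. Since this holds for every box and $q_\varepsilon$ is bounded, (14) follows. ∎
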